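\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calY}{\mathcal Y}
\newcommand{\bB}{\breve{\mathcal B}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Cohomology of the superspecial locus]{The cohomology of the union of the\\ supersingular Kottwitz-Rapoport strata}
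\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz and Yu asked which representations occur in the cohomology of the
superspecial Kottwitz-Rapoport strata of the Siegel modular variety with
Iwahori level structure. We determine every $\ell$-adic cohomology group of
the union of these strata, with its Hecke and Frobenius actions, in every
genus and every characteristic. The answer is a direct sum of spaces of new
forms on a quaternionic unitary group, indexed by elements of the affine Weyl
group. The same formula holds for the image of this union at any parahoric
level. In particular it gives the cohomology of the union of the
supersingular Ekedahl-Oort strata of $\calA_g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k=\ol\F_p$, $g\ge2$, and let $N\ge 3$ be prime to $p$.
Put $I=\{0,\dots,g\}$. To a non-empty subset $J\subseteq I$ there is attached
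a moduli space $\calA_J$ over $k$ of chains $(A_j)_{j\in J}$ of polarized
abelian varieties of dimension $g$ with symplectic level-$N$ structure; see
\cite[2.4]{GY1}. Thus $\calA_{\{0\}}=\calA_g$, and $\calA_I$ is the Siegel
modular variety with Iwahori level structure. Let $\calY\subset\calA_I$ be the
union of those Kottwitz-Rapoport (KR) strata which lie inside the
supersingular locus. By \cite{GY2} these are exactly the superspecial strata
of \cite{GY1}, so we call $\calY$ the \emph{superspecial locus}. It is a
projective variety, of dimension $g^2/2$ for even $g$ and $g(g-1)/2$ for odd
$g$. We write $\calY_J$ for its image in $\calA_J$.

G\"ortz and Yu proved that each superspecial stratum is a disjoint union of
Deligne-Lusztig varieties. With a correspondence of Jacquet-Langlands type in
mind, they asked in the introduction of \cite{GY1} for the representations
which occur in the cohomology of these strata. For a single stratum, their
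theorem reduces this to a question on finite reductive groups. The union is a
global object: its components meet in a pattern governed by an arithmetic
quotient of a building of dimension
\[ m=[g/2]. \]
In this paper we compute the cohomology of the union.

To state the result, let $W_a$ be the affine Weyl group of $\Sp_{2g}$, with
simple reflections $s_0,\dots,s_g$. As in \cite{GY1}, $W_J$ is generated by
the $s_i$ with $i\notin J$. Let $W^J$ be the set of elements of minimal length
in the cosets $wW_J$; so $W^I=W_a$. Put $\Delta=\{0,\dots,m\}$, and for
$w\in W_a$ put
\[
T(w)=\{\,i\in\Delta;\ \text{neither $s_i$ nor $s_{g-i}$ occurs in a reduced
expression of $w$}\,\}.
\]
The set $T(w)$ is non-empty for only finitely many $w$, and these $w$ index
the superspecial KR strata.

Let $G'$ be the $\Q$-group of self-quasi-isogenies of a principally polarized
superspecial abelian variety of dimension $g$ which preserve the polarization.
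It is an inner form of $\Sp_{2g}$, compact at infinity, with
$G'(\A_f^p)=\Sp_{2g}(\A_f^p)$. The vertices of a chamber in the building of
$G'(\Q_p)$ are indexed by $\Delta$. For $T\subseteq\Delta$ let $P_T$ be the
subgroup of $G'(\Q_p)$ fixing the vertices in $T$. So $P_\Delta$ is an Iwahori
subgroup and $P_\emptyset=G'(\Q_p)$. Let $K^p\subset G'(\A_f^p)$ be the
principal congruence subgroup of level $N$. We fix a prime $\ell\ne p$ and an
isomorphism $\Ql\cong\C$, and define
\[
M_T=\{\,f\colon G'(\Q)\backslash G'(\A_f)/K^pP_T\to\Ql\,\},\qquad
M_T^{\new}=M_T\Big/\sum_{U\subsetneq T}M_U .
\]
Finally, choose $e\ge 1$ with $(-p)^e\equiv1\bmod N$, and put $q=p^{2e}$. All
our varieties are defined over $\F_q$. A twist $(-j)$ indicates that the
geometric Frobenius of $\F_q$ acts by $q^j$.

\begin{thm}\label{main}
For every non-empty $J\subseteq I$ and every $n$ there is an isomorphism
\[
H^n(\calY_J,\Ql)\ \cong
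\bigoplus_{\substack{w\in W^J,\ T(w)\neq\emptyset\\ 2\ell(w)=n}}\Ql(-\ell(w))
\ \ \oplus
\bigoplus_{\substack{w\in W^J,\ T(w)\neq\emptyset\\ 2\ell(w)+|T(w)|-1=n}}
M^{\new}_{T(w)}(-\ell(w)),
\]
compatible with Frobenius and with the Hecke algebra of
$(\Sp_{2g}(\A_f^p),K^p)$. On the first sum the Hecke algebra acts as on the
trivial representation.
\end{thm}

The dimensions of the spaces $M_T^\new$ are given by a mass formula
(Proposition~\ref{betti}), so we obtain all Betti numbers of $\calY_J$ in
closed form. For the question of G\"ortz and Yu we get the following answer.
By an automorphic representation of $G'$ we always mean one whose component at
infinity is trivial.

\begin{thm}\label{reps}
An irreducible representation of $\Sp_{2g}(\A_f^p)$ occurs in
$\varinjlim_N H^*(\calY,\Ql)$ if and only if it is the prime-to-$p$ part
$\pi^p$ of an automorphic representation $\pi$ of $G'$ with
$\pi_p^{P_\Delta}\neq0$. Only the trivial representation occurs in degrees
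less than $m$. The non-trivial representations in degree $m$ are the $\pi^p$
for which $\pi_p$ is the Steinberg representation.
\end{thm}

The multiplicity in each degree and weight is given in Corollary~\ref{mult}.
When $\pi_p$ is an irreducible unramified principal series representation, it
is found by counting signed permutations with given descents
(Proposition~\ref{generic}).

For $J=\{0\}$, the variety $\calY_J$ is the union of the Ekedahl-Oort (EO)
strata which are contained in the supersingular locus of $\calA_g$. In this
case the formula is particularly simple.

\begin{cor}\label{EO}
Let $\calY_{\{0\}}\subset\calA_g$ be the union of the supersingular EO strata.
Then
\[
H^n(\calY_{\{0\}},\Ql)\cong\bigoplus_{2|\lambda|=n}\Ql(-|\lambda|)\ \oplus
\bigoplus_{2|\lambda|+m-\lambda_1=n}M^\new_{\{\lambda_1,\dots,m\}}(-|\lambda|),
\]
where $\lambda$ runs through the partitions into distinct parts of size at
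most $m$, and $\lambda_1$ is the largest part ($0$ if $\lambda$ is empty).
\end{cor}

The table illustrates Theorem~\ref{main} for $J=I$. It lists the polynomials
$R_T(x)=\sum_{T(w)=T}x^{\ell(w)}$. Each monomial $x^j$ contributes $\Ql(-j)$
to $H^{2j}$ and $M_T^\new(-j)$ to $H^{2j+|T|-1}$. We always have $R_\Delta=1$.
\[
\begin{array}{|c|c|l|}\hline
g & T & R_T(x)\\\hline
2 & \{0\} & x\\
  & \{1\} & 2x+x^2\\\hline
3 & \{0\} & 2x+2x^2+x^3\\
  & \{1\} & 2x+x^2\\\hline
4 & \{0,1\} & x\\
  & \{0,2\},\ \{1,2\} & 2x+x^2\\
  & \{0\} & 4x^2+6x^3+5x^4+3x^5+x^6\\
  & \{1\} & 2x^2+x^3\\
  & \{2\} & 6x^2+12x^3+14x^4+12x^5+8x^6+4x^7+x^8\\\hline
\end{array}
\]

We should say what is not proved here. For $g=2$ the superspecial locus is the
whole supersingular locus, but in general it is smaller, and we do not compute
the cohomology of the supersingular locus. Nor do we compare $H^*(\calY)$ with
the cohomology of the generic fiber. So we realize automorphic representations
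of the inner form $G'$ geometrically, but we do not prove their transfer to
$\Sp_{2g}$.

The individual supersingular EO strata were described by means of
Deligne-Lusztig varieties by Harashita \cite{Ha} and Hoeve \cite{Ho}, and were
related to KR strata by G\"ortz and Hoeve \cite{GH}. For the EO strata which
merely meet the supersingular locus, see the recent papers of Muller
\cite{Mu2} and Shimada \cite{Sh}. For $g=2$ the components of $\calY$ meet in
points only, and Theorem~\ref{main} is elementary; a geometric
Jacquet-Langlands correspondence in this genus is due to van Hoften \cite{vH}.
Closest to our method is the work of Muller \cite{Mu1}, who studies the basic
locus for $GU(1,n-1)$ through the spectral sequence of a covering indexed by
vertices of a building. Resolutions of the constant sheaf whose stalks are
cochain complexes of contractible subcomplexes of a building were used by
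Orlik \cite{Or} for period domains. The point in our situation is that
Schubert classes split the resulting spectral sequence into the cochain
complexes of type-selected subcomplexes. These are controlled by theorems of
Bj\"orner \cite{Bj} and of Garland and Casselman \cite{Ca}.

The paper is organized as follows. Section~2 recalls the description of
$\calY$ in the language of buildings. In Section~3 we resolve the constant
sheaf on $\calY_J$ by flag varieties. Section~4 treats the type-selected
subcomplexes. Theorem~\ref{main} is proved in Section~5, and its consequences
are derived in Section~6.

\section{The superspecial locus and the building}

This section only collects known facts.

\subsection{Two buildings}
Let $L=W(k)[1/p]$, with Frobenius $\sigma$. Fix a point $(A_i)_i$ of the
minimal KR stratum $\calA_\tau$, and use $(A_0,\lambda_0)$ to define $G'$. As
in \cite[6.1]{GY1}, identify the chain of Dieudonn\'e modules of the $A_i$
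with the standard lattice chain in $L^{2g}$ in such a way that
\[
F=b\sigma,\qquad b=\begin{pmatrix}0&-I_g\\ pI_g&0\end{pmatrix}.
\]
Put $\sigma'=\mathrm{Int}(b)\circ\sigma$. Then
$H:=G'(\Q_p)=\Sp_{2g}(L)^{\sigma'}$.

Let $\bB$ be the building of $\Sp_{2g}(L)$. It is a simplicial complex whose
vertices have types in $I$. A simplex of type $J$ is a self-dual periodic
lattice chain of type $J$, and an alcove is a simplex of type $I$. The
automorphism $\sigma'$ acts on $\bB$. It preserves the standard alcove, and it
acts on types by $i\mapsto g-i$.

By Bruhat-Tits theory \cite{Ti}, the fixed point set of $\sigma'$ is the
building $\calB$ of $H$. This is a locally finite simplicial complex of
dimension $m$. We identify its simplices with the $\sigma'$-stable simplices
of $\bB$. We say that $\phi\in\calB$ has type $T\subseteq\Delta$ if its type
in $\bB$ is
\[ \wt T=\{i,\ g-i;\ i\in T\}. \]
The simplices of type $T$ form the orbit $H/P_T$. Note that
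\begin{equation}\label{eq:support}
w\in W_{\wt T}\iff T\subseteq T(w).
\end{equation}

\subsection{Points}
Let $\Gamma=G'(\Q)\cap K^p$. This is a discrete cocompact subgroup of $H$, and
it is torsion free because $N\ge3$. The stabilizer in $\Gamma$ of a simplex of
$\bB$ is discrete and bounded, hence finite, hence trivial. As $g\ge2$, the
group $H$ is not compact, and strong approximation gives
\begin{equation}\label{eq:sa}
G'(\Q)\backslash G'(\A_f)/K^p=\Gamma\backslash H .
\end{equation}

Call a simplex $y$ of $\bB$ \emph{admissible} if its lattices are Dieudonn\'e
lattices. If $y$ is admissible of type $J$, then it determines a chain of
abelian varieties with $p$-power quasi-isogenies to $A_0$. Transporting the
polarization and the level structure, we get a point $[y]\in\calA_J(k)$. An
isomorphism between two such objects is a self-quasi-isogeny of $A_0$ which
lies in $\Gamma$. Therefore
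\begin{equation}\label{eq:points}
[y]=[y']\iff y'\in\Gamma y .
\end{equation}
The points of $\calA_\tau$ are the $[c]$, where $c$ runs through the
$\sigma'$-stable alcoves; see \cite[Section~3]{GY1} and
\cite[Theorem~6.30]{RZ}.

The polarized abelian variety $A_0$ has a model over $\F_{p^2}$ with Frobenius
endomorphism $-p$. By the choice of $e$, its level structure is defined over
$\F_q$. Hence the $q$-Frobenius of $\calA_J$ sends $[y]$ to $[\sigma^{2e}y]$.
Since $b^2$ is central, $\sigma^{2e}$ and $\sigma'^{2e}$ agree on $\bB$.

\subsection{Flag varieties}
From now on we replace all varieties by their perfections. This does not
affect \'etale cohomology. For $\phi\in\calB$, let $\ol G_\phi$ be the maximal
reductive quotient of the special fiber of the parahoric group scheme of
$\phi$. The alcoves of $\bB$ containing $\phi$ are the $k$-points of the flag
variety $Z_\phi$ of $\ol G_\phi$.

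\begin{fact}[{\cite[Proposition~6.1, Theorem~6.3, Corollary~6.5]{GY1}}]
\label{GYfact}
Let $\phi\in\calB$. Every alcove containing $\phi$ is admissible, and
$c\mapsto[c]$ is induced by a closed immersion $Z_\phi\to\calA_I$. The union
of the images, for all $\phi\in\calB$, is $\calY$.
\end{fact}

The parametrization used in \cite{GY1} differs from this one by the Frobenius
$\sigma'$ of $Z_\phi$, which is an automorphism of the perfection.

\section{A resolution of the constant sheaf}

Fix a non-empty subset $J\subseteq I$. For a simplex $y$ of $\bB$ put
\[
\calB(y)=\{\,\phi\in\calB;\ \phi\text{ and }y\text{ are faces of a common
alcove of }\bB\,\}.
\]
This is a subcomplex of $\calB$.

\begin{lm}\label{convex}
The complex $\calB(y)$ is finite. If it is not empty, it is contractible.
\end{lm}

\begin{proof}
Let $S$ be the union of the closed alcoves containing $y$. We first show that
$S$ is convex. Two alcoves containing $y$ lie in a common apartment, so it
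suffices to consider the intersection of $S$ with an apartment containing $y$.
This intersection is $W_y\ol c$, where $c$ is an alcove of the apartment
containing $y$, and $W_y$ is the finite reflection group fixing $y$. Let $E$
be the set of simple affine roots for $c$ which do not vanish on $y$. We claim
that
\[
W_y\ol c=\{\,x;\ (v\alpha)(x)\ge0\text{ for all }v\in W_y,\ \alpha\in E\,\}.
\]
All the roots $v\alpha$ are positive, so the right hand side contains $\ol c$.
It is $W_y$-stable, so it contains $W_y\ol c$. Conversely, a point of the
right hand side can be moved by $W_y$ to one at which the simple roots outside
$E$ are also non-negative, and such a point lies in $\ol c$. This proves the
claim, and hence the convexity of $S$.

A point fixed by $\sigma'$ lies in the interior of a $\sigma'$-stable simplex.
So the geometric realization of $\calB(y)$ is the intersection of $S$ with the
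fixed point set of the isometry $\sigma'$. This intersection is convex and
bounded. As $\calB$ is locally finite, the lemma follows.
\end{proof}

Let $\phi\in\calB$ have type $T$, and consider the simplices $y$ of type $J$
with $\phi\in\calB(y)$. Via $y\mapsto y\cup\phi$ they correspond to the
simplices of type $J\cup\wt T$ which contain $\phi$. So they are the
$k$-points of a partial flag variety $Z_\phi^J$ of $\ol G_\phi$. If $\psi$ is
a face of $\phi$, then $Z_\phi^J$ is a closed subvariety of $Z_\psi^J$, namely
the closed orbit of the parabolic subgroup of $\ol G_\psi$ given by $\phi$. An
element $\gamma\in\Gamma$ induces an isomorphism
$Z^J_\phi\to Z^J_{\gamma\phi}$.

\begin{lm}\label{finite}
The map $y\mapsto[y]$ is induced by a morphism
$f_\phi\colon Z_\phi^J\to\calY_J$ with finite fibers. The images of the
$f_\phi$ cover $\calY_J$.
\end{lm}

\begin{proof}
The projection $Z_\phi\to Z_\phi^J$ has sections locally for the Zariski
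topology. Compose them with $Z_\phi\to\calA_I\to\calA_J$. The resulting
morphisms are given on $k$-points by $y\mapsto[y]$, so they glue to a morphism
$f_\phi$. The images cover $\calY_J$ by Fact~\ref{GYfact}.

If $y$ and $\gamma y$ both lie in $Z_\phi^J$, then $\gamma^{-1}\phi$ belongs
to the finite set $\calB(y)$. Since $\Gamma$ acts freely on simplices, there
are only finitely many such $\gamma$. By \eqref{eq:points}, the fibers of
$f_\phi$ are finite.
\end{proof}

Let $\calB^{(a)}$ be the set of $a$-dimensional simplices of $\calB$. An
element $\gamma\in\Gamma$ identifies $f_{\phi*}\Ql$ with
$f_{\gamma\phi*}\Ql$. As $\Gamma$ acts freely with finitely many orbits, we
have well-defined constructible sheaves
\[
\calC^a=\bigoplus_{\phi\in\Gamma\backslash\calB^{(a)}}f_{\phi*}\Ql
\]
on $\calY_J$. Order the vertices of each simplex by their types. The
alternating sums of the restriction maps for the inclusions
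$Z_\phi^J\subseteq Z_\psi^J$ then make $\calC^\bullet$ a complex.

\begin{prop}\label{resolution}
The sequence $0\to\Ql\to\calC^0\to\dots\to\calC^m\to0$ of sheaves on $\calY_J$
is exact. Hence there is a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{a,b}=\bigoplus_{\phi\in\Gamma\backslash\calB^{(a)}}H^b(Z_\phi^J,\Ql)
\ \Longrightarrow\ H^{a+b}(\calY_J,\Ql).
\end{equation}
\end{prop}

\begin{proof}
Exactness can be tested at closed points. By Lemma~\ref{finite}, a closed
point has the form $[y]$ with $\calB(y)\ne\emptyset$. By proper base change
and \eqref{eq:points}, the stalk of $\calC^a$ at $[y]$ is the space of
functions on
\[
\Gamma\backslash\{\,(\phi,y');\ y'\in\Gamma y,\
\phi\in\calB(y')\cap\calB^{(a)}\,\}.
\]
The stabilizer of $y$ in $\Gamma$ is trivial, so this set is
$\calB(y)\cap\calB^{(a)}$. Thus the stalk of our sequence is the augmented
cochain complex of $\calB(y)$, which is exact by Lemma~\ref{convex}. Since
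$Z_\phi^J$ is proper and $f_\phi$ has finite fibers, the higher direct images
under $f_\phi$ vanish. This gives the $E_1$-term.
\end{proof}

\section{Type-selected subcomplexes}

Let $T\subseteq\Delta$ be non-empty. Denote by $\calB_T$ the subcomplex of
$\calB$ formed by the simplices whose type is contained in $T$. It has
dimension $|T|-1$. The following lemma is due to Bj\"orner \cite{Bj}; we
recall the short proof.

\begin{lm}\label{acyclic}
The reduced homology of $\calB_T$ vanishes outside degree $|T|-1$.
\end{lm}

\begin{proof}
Fix a chamber $c_0$ of $\calB$. For a chamber $c$, let $D(c)\subseteq\Delta$
be the right descent set of the Weyl distance from $c_0$ to $c$. Every
simplex, including the empty one, is contained in a unique chamber of minimal
distance from $c_0$ \cite[Section~5.3]{AB}. For the face of $c$ of type $U$,
this chamber is $c$ if and only if $D(c)\subseteq U$.

Filter the augmented chain complex of $\calB_T$ by the distance from $c_0$ to
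this nearest chamber. The associated graded complex is a direct sum over the
chambers $c$. The summand for $c$ has as a basis the sets $U$ with
$D(c)\subseteq U\subseteq T$, and its differential removes elements of
$U\smallsetminus D(c)$. It is zero if $D(c)\not\subseteq T$, acyclic if
$D(c)\subsetneq T$, and concentrated in degree $|T|-1$ if $D(c)=T$. The
filtration is exhaustive and bounded below, so the lemma follows.
\end{proof}

We also need the following form of Garland's vanishing theorem. The
$\Ext$-groups are taken in the category of smooth complex representations.

\begin{fact}[Casselman \cite{Ca}; see {\cite[Chapter~XI, \S3]{BW}}]
\label{casselman}
Let $\rho$ be a non-trivial irreducible unitary smooth representation of $H$.
Then $\Ext^a_H(\mathbf 1,\rho)=0$, unless $a=m$ and $\rho$ is the Steinberg
representation. In that case the group is one-dimensional.
\end{fact}

For a smooth representation $\rho$ of $H$, let
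$C^\bullet_T(\rho)=\Hom_H(C_\bullet(\calB_T,\C),\rho)$. Explicitly,
\[
C_T^a(\rho)=\bigoplus_{U\subseteq T,\ |U|=a+1}\rho^{P_U}\qquad(a\ge0).
\]
If $\rho$ is admissible, we put
\[
d_T(\rho)=\dim\Big(\rho^{P_T}\Big/\sum_{U\subsetneq T}\rho^{P_U}\Big).
\]

\begin{prop}\label{local}
Let $\rho$ be a non-trivial irreducible unitary smooth representation of $H$.
\begin{enumerate}
\item The cohomology of $C_T^\bullet(\rho)$ is concentrated in degree $|T|-1$,
where it equals $\rho^{P_T}/\sum_{U\subsetneq T}\rho^{P_U}$.
\item We have
\[
d_T(\rho)=\sum_{U\subseteq T}(-1)^{|T\smallsetminus U|}\dim\rho^{P_U},
\qquad
\sum_{\emptyset\ne T\subseteq\Delta}d_T(\rho)=\dim\rho^{P_\Delta}.
\]
\item The number $d_\Delta(\rho)$ is $1$ if $\rho$ is the Steinberg
representation, and $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
The terms of $C_\bullet(\calB_T,\C)$ are sums of representations compactly
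induced from compact open subgroups, so they are projective. By
Lemma~\ref{acyclic} they are the terms of degree at most $|T|-1$ of a
projective resolution of $\mathbf 1$. Hence
\[
H^a(C_T^\bullet(\rho))=\Ext_H^a(\mathbf 1,\rho)\qquad\text{for }a\le|T|-2 .
\]
As $|T|-2<m$, these groups vanish by Fact~\ref{casselman}. The top cohomology
is the cokernel of the last differential, which is the stated quotient; for
$|T|=1$ we use $\rho^H=0$. This proves (1).

Taking Euler characteristics gives the first formula in (2), and M\"obius
inversion gives the second. For $T=\Delta$ the chain complex is a projective
resolution of $\mathbf 1$, because $\calB$ is contractible. So
$d_\Delta(\rho)=\dim\Ext^m_H(\mathbf 1,\rho)$, and (3) follows from
Fact~\ref{casselman}.
\end{proof}

Let $M$ be the space of locally constant functions on
$G'(\Q)\backslash G'(\A_f)$. This quotient is compact, so
\begin{equation}\label{eq:spectral}
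M=\bigoplus_\pi(\pi^p\otimes\pi_p)^{\oplus m(\pi)},
\end{equation}
with $\pi$ irreducible and unitary and $m(\pi)$ finite. By strong
approximation, the only summand with trivial $\pi_p$ is the line of constant
functions.

\begin{cor}\label{global}
The cohomology of $C_T^\bullet(M^{K^p})$ is the direct sum of the constants,
in degree $0$, and of $M_T^\new$, in degree $|T|-1$.
\end{cor}

\begin{proof}
The complex $C^\bullet_T(\mathbf 1)$ is the cochain complex of a simplex, and
the constants map to zero in $M_T^\new$. To the other summands of
\eqref{eq:spectral} we apply Proposition~\ref{local}~(1).
\end{proof}

\section{The cohomology of the superspecial locus}

\subsection{Schubert classes}
Let $\phi\in\calB$ have type $T$, and let $c$ be an alcove of $\bB$ containing
$\phi$. The orbits on $Z_\phi^J$ of the Borel subgroup of $\ol G_\phi$ given
by $c$ are indexed by $W_{\wt T}/(W_{\wt T}\cap W_J)$. The representatives of
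minimal length form the set $W_{\wt T}\cap W^J$. The orbit belonging to $w$
consists of the simplices $y$ such that $(c,y)$ has relative position $wW_J$,
and it is an affine space of dimension $\ell(w)$.

The class of its closure in $H^{2\ell(w)}(Z_\phi^J,\Ql)^\vee$ does not depend
on $c$, because the connected group $\ol G_\phi$ permutes the choices of $c$
transitively. These classes form a basis of the homology of $Z_\phi^J$. Let
\[
\xi_{\phi,w}\in H^{2\ell(w)}(Z_\phi^J,\Ql),\qquad w\in W_{\wt T}\cap W^J,
\]
be the dual basis.

\begin{lm}\label{schubert}
\begin{enumerate}
\item For $\gamma\in\Gamma$ we have
$\gamma^*\xi_{\gamma\phi,w}=\xi_{\phi,w}$.
\item Let $\psi$ be a face of $\phi$. The restriction of $\xi_{\psi,w}$ to
$Z_\phi^J$ is $\xi_{\phi,w}$ if $w\in W_{\wt T}$, and is $0$ otherwise.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) holds because $\Sp_{2g}(L)$ preserves relative positions. For (2),
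use one alcove $c\supseteq\phi$ for both varieties. Then $Z_\phi^J$ is the
union of those cells of $Z_\psi^J$ which are indexed by $W_{\wt T}\cap W^J$.
So the map on homology is the inclusion of a part of the basis, and (2) is the
dual statement.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Consider the spectral sequence \eqref{eq:ss}. Its odd rows vanish. Fix
$w\in W^J$. By \eqref{eq:support}, the class $\xi_{\phi,w}$ is defined exactly
when $\phi\in\calB_{T(w)}$. By Lemma~\ref{schubert}, these classes span a
subcomplex of the row $b=2\ell(w)$, and this subcomplex is the complex of
$\Gamma$-invariant cochains on $\calB_{T(w)}$. In view of \eqref{eq:sa} we
obtain an isomorphism of complexes
\[
E_1^{\bullet,2j}=\bigoplus_{\substack{w\in W^J,\ T(w)\ne\emptyset\\ \ell(w)=j}}
C^\bullet_{T(w)}(M^{K^p}).
\]
By Corollary~\ref{global}, each $w$ contributes one copy of $\Ql$ to
$E_2^{0,2\ell(w)}$ and one copy of $M_{T(w)}^\new$ to
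$E_2^{|T(w)|-1,\,2\ell(w)}$, and nothing else.

The automorphism $\sigma'^{2e}$ of $\bB$ preserves types, fixes $\calB$
pointwise and commutes with $\Gamma$. On $Z_\phi^J$ it is the $q$-Frobenius
for the split $\F_q$-structure, and $f_\phi$ intertwines it with the
$q$-Frobenius of $\calY_J$. So Frobenius acts on the spectral sequence, and it
acts on the row $b=2j$ by the scalar $q^j$. The differentials $d_r$ with
$r\ge2$ connect different rows, and therefore vanish. Moreover, Frobenius acts
by distinct scalars on the graded pieces of the resulting filtration of
$H^n(\calY_J,\Ql)$. It is therefore semisimple on $H^n$, and its eigenspace
for $q^j$ is identified with $E_2^{n-2j,2j}$. This is the asserted
decomposition.

It remains to consider the Hecke action. Nothing changes in the construction
if $K^p$ is replaced by any sufficiently small compact open subgroup of
$G'(\A_f^p)$, and $q$ by a suitable power. By \eqref{eq:sa}, the sheaf
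$\calC^a$ is the direct image of the constant sheaf on
\[
G'(\Q)\Big\backslash\Big(\coprod_{\phi\in\calB^{(a)}}Z_\phi^J\Big)\times
G'(\A_f^p)/K^p ,
\]
where the second coordinate records the level structure. The group
$G'(\A_f^p)$ acts on the tower of these varieties through the second
coordinate, compatibly with the face maps and with its action on the tower of
the $\calY_J$. So it acts on the limit of the spectral sequences
\eqref{eq:ss}. This action preserves the decomposition according to $w$, and
on the summand $C^\bullet_{T(w)}(M)$ it is given by right translation. It also
preserves the decomposition of $H^n$ by Frobenius weights. Taking
$K^p$-invariants finishes the proof. \qed

\begin{remark}
Only even weights occur in Theorem~\ref{main}. This is not so for the
individual strata. For $g=3$, the closure of the stratum of $s_1\tau$ is a
disjoint union of Deligne-Lusztig curves of the unitary group in three
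variables \cite[Theorem~6.3]{GY1}. These are Fermat curves of degree $p+1$,
and they have cohomology of weight one. All such contributions cancel in the
union.
\end{remark}

\section{Representations and Betti numbers}

\subsection{Multiplicities}
Inserting \eqref{eq:spectral} into Theorem~\ref{main} gives the following.

\begin{cor}\label{mult}
Let $\Pi$ be a non-trivial irreducible representation of $\Sp_{2g}(\A_f^p)$.
Its multiplicity in the part of weight $2j$ of
$\varinjlim_N H^n(\calY_J,\Ql)$ is
\[
\sum_{\pi^p\cong\Pi}m(\pi)\sum_w d_{T(w)}(\pi_p),
\]
where $w$ runs through the elements of $W^J$ with $\ell(w)=j$,
$T(w)\neq\emptyset$ and $|T(w)|=n-2j+1$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{reps}]
The trivial representation occurs in degree $0$. Let $\pi$ be non-trivial. By
Proposition~\ref{local}~(2), we have $\pi_p^{P_\Delta}\ne0$ if and only if
$d_T(\pi_p)\ne0$ for some non-empty $T$. For $J=I$ every such $T$ has the form
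$T(w)$: take for $w$ a product of the $s_i$ with
$i\in\Delta\smallsetminus T$. This proves the first assertion.

For any $w$ we have $\ell(w)\ge m+1-|T(w)|$, and hence
\[ 2\ell(w)+|T(w)|-1\ \ge\ m+\ell(w). \]
So the second sum in Theorem~\ref{main} is zero for $n<m$, and equals
$M_\Delta^\new$ for $n=m$. Now apply Proposition~\ref{local}~(3).
\end{proof}

A signed permutation of $m$ letters is a sequence $u=(u_1,\dots,u_m)$ of
integers such that $(|u_1|,\dots,|u_m|)$ is a permutation of $(1,\dots,m)$.
Put $u_0=u_{m+1}=0$ and
\[ D(u)=\{\,i\in\Delta;\ u_i>u_{i+1}\,\}. \]
This is the affine descent set of $u$. The counting argument below is the one
which Dilks, Petersen and Stembridge \cite{DPS} use for the Steinberg torus.

\begin{prop}\label{generic}
Let $\rho$ be an irreducible unitary representation of $H$ which is induced
from an unramified character of a minimal parabolic subgroup. Then $d_T(\rho)$
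is the number of signed permutations $u$ with $D(u)=T$.
\end{prop}

\begin{proof}
The finite relative Weyl group $W'_0$ of $H$ is the group of signed
permutations of $m$ letters. Up to positive factors, the gradients of the
simple affine roots are the linear forms $a_i=x_{i+1}-x_i$, $i\in\Delta$, on
$\mathbb R^m$, where $x_0=x_{m+1}=0$.

Let $U\subseteq\Delta$ be non-empty. The $a_i$ with $i\notin U$ are a simple
system for a reflection subgroup $W'_U\subseteq W'_0$, the image of the Weyl
group of $P_U$. The Iwasawa decomposition gives
$\dim\rho^{P_U}=[W'_0:W'_U]$. This index is the number of Weyl chambers of
$W'_0$ on which all $a_i$ with $i\notin U$ are positive. Each Weyl chamber
contains exactly one signed permutation, so
\[ \dim\rho^{P_U}=\#\{\,u;\ D(u)\subseteq U\,\}. \]
For $U=\emptyset$ both sides are zero. The claim now follows from
Proposition~\ref{local}~(2) by inclusion and exclusion.
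\end{proof}

\subsection{Betti numbers}
The cardinality of the minimal stratum is computed in \cite[Section~3]{GY1}:
\[
\#\calA_\tau(k)=\#\Sp_{2g}(\Z/N\Z)\cdot\frac{(-1)^{g(g+1)/2}}{2^g}
\prod_{i=1}^g\zeta(1-2i)\,\big(p^i+(-1)^i\big)\,
\frac{1-(-p)^i}{1-(-1)^ip}.
\]
For non-empty $U\subseteq\Delta$ let $\nu_U=\sum p^{\ell(w)}$, where $w$ runs
through the elements of $W_{\wt U}$ fixed by the automorphism
$s_i\mapsto s_{g-i}$.

\begin{prop}\label{betti}
For every non-empty $T\subseteq\Delta$,
\[
\dim M_T^\new=(-1)^{|T|}+\#\calA_\tau(k)
\sum_{\emptyset\ne U\subseteq T}\frac{(-1)^{|T\smallsetminus U|}}{\nu_U}.
\]
\end{prop}

\begin{proof}
Taking Euler characteristics in Corollary~\ref{global} gives
\[
\dim M_T^\new=(-1)^{|T|}+\sum_{\emptyset\ne U\subseteq T}
(-1)^{|T\smallsetminus U|}\dim M_U .
\]
By the Bruhat decomposition of the finite reductive quotient of $P_U$, we have
$[P_U:P_\Delta]=\nu_U$. Since $\Gamma$ acts freely on $H/P_U$, every fiber of
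\[
\calA_\tau(k)=\Gamma\backslash H/P_\Delta\longrightarrow\Gamma\backslash H/P_U
\]
has $\nu_U$ elements. Hence $\dim M_U=\#\calA_\tau(k)/\nu_U$.
\end{proof}

\subsection{The supersingular Ekedahl-Oort strata}

\begin{proof}[Proof of Corollary~\ref{EO}]
The image in $\calA_g$ of a KR stratum is a union of EO strata, and every EO
stratum is the image of some KR stratum \cite{GH}. Since supersingularity is
invariant under isogeny, it follows that $\calY_{\{0\}}$ is the union of the
supersingular EO strata.

Let $w\in W^{\{0\}}$. The only possible right descent of $w$ is $s_0$, and
every connected component of the support of $w$ contains a right descent. So
the support is $\{s_0,\dots,s_{j-1}\}$ for some $j\ge0$. Then $T(w)$ is empty
if $j>m$, and equals $\{j,\dots,m\}$ otherwise.

The elements with $j\le m$ are the minimal coset representatives for the Weyl
group $\langle s_0,\dots,s_{m-1}\rangle$ of type $C_m$ modulo
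$\langle s_1,\dots,s_{m-1}\rangle$. They index the Schubert cells of the
Lagrangian Grassmannian, and so correspond to the partitions $\lambda$ into
distinct parts of size at most $m$. Under this correspondence
$\ell(w)=|\lambda|$ and $j=\lambda_1$. Now apply Theorem~\ref{main}.
\end{proof}

In this case Proposition~\ref{generic} becomes very explicit. For
$1\le j\le m$, the condition $D(u)=\{j,\dots,m\}$ says that
\[ 0<u_1<\dots<u_j>u_{j+1}>\dots>u_m>0 , \]
and there are $\binom{m-1}{j-1}$ such $u$. There is no $u$ with $D(u)=\Delta$.
So if $\pi_p$ is an irreducible unramified principal series representation,
then each non-empty $\lambda$ contributes
$m(\pi)\binom{m-1}{\lambda_1-1}$ copies of $\pi^p$, in degree
$2|\lambda|+m-\lambda_1$ and weight $2|\lambda|$. There are $2^{j-1}$
partitions with $\lambda_1=j$. Altogether, $\pi$ contributes $3^{m-1}m(\pi)$
copies of $\pi^p$ to $\varinjlim_N H^*(\calY_{\{0\}},\Ql)$.

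\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~Brown, \emph{Buildings: theory and
applications}, Graduate Texts in Math. 248, Springer, 2008.

\bibitem{Bj} A.~Bj\"orner, Some combinatorial and algebraic properties of
Coxeter complexes and Tits buildings, \emph{Adv. Math.} 52 (1984), 173--212.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., Amer. Math.
Soc., 2000.

\bibitem{Ca} W.~Casselman, On a $p$-adic vanishing theorem of Garland,
\emph{Bull. Amer. Math. Soc.} 80 (1974), 1001--1004.

\bibitem{DPS} K.~Dilks, T.~K.~Petersen and J.~Stembridge, Affine descents and
the Steinberg torus, \emph{Adv. in Appl. Math.} 42 (2009), 423--444.

\bibitem{GH} U.~G\"ortz and M.~Hoeve, Ekedahl-Oort strata and
Kottwitz-Rapoport strata, \emph{J. Algebra} 351 (2012), 160--174.

\bibitem{GY1} U.~G\"ortz and C.-F.~Yu, Supersingular Kottwitz-Rapoport strata
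and Deligne-Lusztig varieties, \emph{J. Inst. Math. Jussieu} 9 (2010),
357--390.

\bibitem{GY2} U.~G\"ortz and C.-F.~Yu, The supersingular locus in Siegel
modular varieties with Iwahori level structure, \emph{Math. Ann.} 353 (2012),
465--498.

\bibitem{Ha} S.~Harashita, Ekedahl-Oort strata contained in the supersingular
locus and Deligne-Lusztig varieties, \emph{J. Algebraic Geom.} 19 (2010),
419--438.

\bibitem{Ho} M.~Hoeve, Ekedahl-Oort strata in the supersingular locus,
\emph{J. Lond. Math. Soc.} 81 (2010), 129--141.

\bibitem{vH} P.~van Hoften, A geometric Jacquet-Langlands correspondence for
paramodular Siegel threefolds, \emph{Math. Z.} 299 (2021).

\bibitem{Mu1} J.~Muller, Cohomology of the basic unramified PEL unitary
Rapoport-Zink space of signature $(1,n-1)$, arXiv:2201.10229.

\bibitem{Mu2} J.~Muller, Ekedahl-Oort strata meeting the supersingular locus,
arXiv:2609.15024.

\bibitem{Or} S.~Orlik, Kohomologie von Periodenbereichen \"uber endlichen
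K\"orpern, \emph{J. Reine Angew. Math.} 528 (2000), 201--233.

\bibitem{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible
groups}, Ann. of Math. Studies 141, Princeton Univ. Press, 1996.

\bibitem{Sh} R.~Shimada, The number of Ekedahl-Oort strata intersecting the
supersingular locus in the Siegel modular variety, arXiv:2609.27198.

\bibitem{Ti} J.~Tits, Reductive groups over local fields, \emph{Proc. Sympos.
Pure Math.} 33, part 1 (1979), 29--69.

\end{thebibliography}

\end{document}
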